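\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage[colorlinks,linkcolor=red,citecolor=blue]{hyperref}

\renewcommand{\subset}{\subseteq}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}

\def\RR{\mathbb R}
\def\smatng{\mathbb S_n(\mathbb R^g)}
\def\cA{\mathcal A}
\def\cC{\mathcal C}
\def\cD{\mathcal D}
\def\cF{\mathcal F}
\def\cG{\mathcal G}
\def\cS{\mathcal S}
\def\cU{\mathcal U}
\def\fI{\mathfrak I}
\def\fN{\mathfrak N}
\def\fP{\mathfrak P}
\def\fR{\mathfrak R}
\def\fS{\mathfrak S}
\def\bA{\mathbb A}
\def\bM{\mathbb M}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\ran}{ran}
\DeclareMathOperator{\dist}{dist}
\newcommand{\df}[1]{{\bf #1}}

\begin{document}

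\title[Maximal convex subsets of free rational sets]{Maximal Convex Subsets of Free Sets Defined by Rational Expressions Have LMI Representations}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Let $r$ be a symmetric $\ell\times\ell$ matrix of rational functions in freely noncommuting variables, with a minimal realization of size $d$. Helton and McCullough proved that if $r(0)$ is positive definite and the positivity set of $r$ is bounded and convex, then this set is the solution set of a linear matrix inequality (LMI). We remove all three hypotheses. For every $r$, each open matrix convex subset of the positivity set lies in an LMI domain of size at most $d+\min\{d,\ell\}$ which is still inside the positivity set. The bound is sharp. It follows that a positivity set which is convex up to a factor $\lambda$ is an LMI domain up to the same factor.

The theorem persists, with size $2d$, when the inequality must hold for all values of further matrix parameters, drawn from an arbitrary set closed under direct sums and orthogonal equivalence. Thus open matrix convex sets defined by such robust inequalities are LMI domains. Here convexity at each matrix size is not enough, even if the LMI may contain scalar slack variables ranging over an arbitrary convex set.
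\end{abstract}

\maketitle

\section{Introduction}

Fix freely noncommuting variables $x=(x_1,\dots,x_g)$. Write $M_{m\times n}$ for the real $m\times n$ matrices and $\smatng$ for the $g$-tuples of real symmetric $n\times n$ matrices. For a $g$-tuple $A$ of real matrices of a common shape put $L_A(x)=\sum_j A_jx_j$. A \df{pencil} is an expression $J-L_A(x)$, and its value at $X\in\smatng$ is
\[
 J\otimes I_n-\sum_{j=1}^g A_j\otimes X_j .
\]
A set $\cS$ of tuples of all sizes has \df{levels} $\cS(n)=\cS\cap\smatng$. Topological notions are understood level by level.

If $P$ is a pencil with symmetric $m\times m$ coefficients, then $\{X:P(X)\succ0\}$ is an \df{LMI domain} of \df{size} $m$. The set of all tuples counts as an LMI domain of size $0$. If the domain contains $0$, then a congruence makes $P(0)=I$.

A set is \df{free} if it is closed under direct sums and under $X\mapsto O^TXO$ for orthogonal $O$. It is \df{matrix convex} if it is closed under direct sums and under the \df{compressions} $X\mapsto W^TXW$, where $W^TW=I$. The levels of a matrix convex set are convex, and LMI domains are open and matrix convex.

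Helton and McCullough \cite[Theorem 1.2]{HM14} proved that the positivity set of a free rational function which is positive definite at $0$ is an LMI domain, provided this set is bounded and all its levels are convex. The main result of this article assumes nothing about the positivity set. Informally, it reads as follows.
{\it If a free rational inequality $r(x)\succ0$ holds on an open matrix convex set, then it holds on an LMI domain containing that set, whose size is bounded in terms of $r$ alone. The same is true of an inequality $r(x,y)\succ0$ which is required for all $y$ in a given free set.}

Subsection \ref{sec:real} supplies the definitions. The precise statements are in Subsections \ref{sec:LMI} and \ref{sec:robust}, and Subsection \ref{sec:introhidden} contains the result on singularities which they require.

\subsection{Realizations and their domains}
\label{sec:real}

An $\ell\times\ell$ \df{realization} of \df{size} $d$ is an expression
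\begin{equation}
\label{eq:real}
 r(x)=D+B^TL(x)^{-1}C,\qquad L(x)=J-L_A(x),
\end{equation}
where $J,A_j\in M_{d\times d}$, $B,C\in M_{d\times\ell}$ and $D\in M_{\ell\times\ell}$. Its \df{invertibility set} is
\[
 \fI_r=\{X: L(X)\text{ is invertible}\}.
\]
We assume that $\fI_r$ is not empty and that $r(X)$ is symmetric for $X\in\fI_r$. (In evaluations a constant matrix $C$ stands for $C\otimes I_n$.) Each level of $\fI_r$ is either empty, or open and dense. The matrix $J$ may be singular, and $\fI_r$ need not contain any scalar point.

The realization is \df{minimal} if, for each nonzero $e\in\RR^d$, neither $e^TL^{-1}C$ nor $B^TL^{-1}e$ vanishes identically on $\fI_r$. Every symmetric matrix of free rational functions has a realization \cite{CR,HMS}, and hence a minimal one (Lemma \ref{lem:minimal}). The realization is \df{symmetric} if $B=C$ and $J,A_j,D$ are symmetric. The descriptor realizations of \cite{HM14} are the symmetric ones with $J^2=I$. For these, expansion in a power series shows that our notion of minimality is the one used there.

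Following \cite{HM14}, the \df{limit domain} of $r$ consists of the $\chi\in\smatng$ for which $\fI_r(n)$ is not empty and
\[
 r(\chi):=\lim_{\fI_r(n)\ni X\to\chi}r(X)
\]
exists. Its points outside $\fI_r$ are the \df{hidden singularities}. We consider three solution sets,
\begin{align*}
 \fP_r^\circ&=\{X\in\fI_r: r(X)\succ0\},\\
 \fP_r&=\{X\text{ in the limit domain}: r(X)\succ0\},\\
 \fN_r&=\{X: X\notin\fI_r\text{ or }r(X)\succeq0\}.
\end{align*}
The second is the \df{positivity set} of $r$. When $0\in\fP_r^\circ$, let $\cD_r(n)$ be the component of $0$ in $\fP_r^\circ(n)$. The algebraic domain of a minimal descriptor realization is $\fI_r$ \cite[Theorem 1.5]{HM14}, so $\fP_r$ and $\cD_r$ are the two sets treated in \cite{HM14}.

\subsection{LMI representations}
\label{sec:LMI}

\begin{theorem}
\label{thm:main}
Let $r$ be an $\ell\times\ell$ realization of size $d$, let $m=d+\min\{d,\ell\}$, and let $K$ be a nonempty open matrix convex set.
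\begin{itemize}
\item[(alg)] If $K\subset\fP_r^\circ$, then $K\subset\cD\subset\fP_r^\circ$ for some LMI domain $\cD$ of size at most $m$.
\item[(lim)] If $r$ is minimal, then the same conclusion follows from $K\subset\fP_r$.
\item[(psd)] If $K\subset\fN_r$, then $K\subset\cD\subset\fN_r$ for some LMI domain $\cD$ of size at most $m$.
\end{itemize}
Hence in each case the maximal open matrix convex subsets are LMI domains. For all $d,\ell\ge1$, the bound $m$ in {\rm(alg)} and {\rm(lim)} is best possible.
\end{theorem}

The theorem measures exactly how far a positivity set is from being an LMI domain.

\begin{corollary}
\label{cor:stable}
Let $r$ be minimal and $\lambda\ge1$. Let $\fS$ be $\fP_r$ or, if $0\in\fP_r^\circ$, the set $\cD_r$. If $\fS$ is not empty, then the following are equivalent.
\begin{enumerate}
\item $\frac12(X+X')\in\lambda\fS$ whenever $X,X'\in\fS$ have the same size.
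\item $\lambda^{-1}\fS\subset\cD\subset\fS$ for some LMI domain $\cD$ of size at most $d+\min\{d,\ell\}$.
\end{enumerate}
\end{corollary}

The case $\lambda=1$ is \cite[Theorem 1.2]{HM14} with a bound on the size, without boundedness and, for $\fP_r$, without any assumption at the origin.

For compact $K$ the LMI can be cut out of the realization itself. If $r$ is symmetric, put
\[
 \Sigma(x)=\begin{pmatrix}D&C^T\\ C&-L(x)\end{pmatrix}.
\]

\begin{theorem}
\label{thm:compress}
Let $r$ be a symmetric realization. If $W_1\in M_{d\times m_1}$ and $W_2\in M_{(\ell+d)\times m_2}$, where $m_1+m_2=d+\ell$, then the LMI domain of the pencil
\[
 W_1^TL(x)W_1\ \oplus\ W_2^T\Sigma(x)W_2
\]
lies in $\fP_r^\circ$. Conversely, every nonempty compact matrix convex subset of $\fP_r^\circ$ lies in an LMI domain of this form.
\end{theorem}

\begin{remark}\rm
The LMI representation theorem for polynomials is due to Helton and McCullough \cite{HM12}, and Kriel \cite{Kr} gave a second proof. Helton, Klep, McCullough and Vol\v ci\v c \cite{HKMV} removed boundedness for the component of $0$ and located the LMI among the diagonal blocks of a realization; see also the survey \cite{Vo24}. In all of these results the set which receives an LMI is a convex positivity set or a convex component of one. None of them is used below.

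The closest precursor of our method is the Nichtsingul\"arstellensatz \cite[Theorem 1.4]{HKMV} (see also \cite{KPV}). It certifies that a pencil has full rank on a set which is already known to be an LMI domain, by separating and then passing to a common kernel. Section \ref{sec:separate} adapts that recursion.

Over the complex numbers and with a larger size, item (psd) can be read off from the Positivstellensatz of Jindal, Klep and Vol\v ci\v c \cite[Theorem A(b)]{JKV}, which builds on \cite{Vo21,Za}. Their pencil has size $\ell$ times the dimension of a space of products of subexpressions of $r$. What is new in that item is the bound $m$.
\end{remark}

\subsection{Inequalities with uncertain parameters}
\label{sec:robust}

Let $y=(y_1,\dots,y_{g'})$ be further variables. A \df{parameter set} $T$ is a set of $g'$-tuples of real square matrices, not necessarily symmetric, which is closed under direct sums and orthogonal equivalence. It need not be closed, convex, bounded or semialgebraic. Consider \eqref{eq:real} with the $d\times d$ pencil
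\[
 L(x,y)=J-L_A(x)-L_{A'}(y),
\]
and assume that $r(X,Y)$ is symmetric, where defined, for $Y\in T$. Let $\fP^\circ_{r,T}(n)$ consist of the $X\in\smatng$ such that, for all $Y\in T(n)$, the matrix $L(X,Y)$ is invertible and $r(X,Y)\succ0$. Let $\fN_{r,T}(n)$ consist of the $X$ such that $r(X,Y)\succeq0$ for all those $Y\in T(n)$ for which $L(X,Y)$ is invertible.

\begin{theorem}
\label{thm:robust}
Let $\fR$ be $\fP^\circ_{r,T}$ or $\fN_{r,T}$. Every nonempty open matrix convex subset of $\fR$ lies in an LMI domain $\cD\subset\fR$ of size at most $2d$. In particular, if $\fR$ is matrix convex and has nonempty interior, then its interior is an LMI domain of size at most $2d$.
\end{theorem}

Thus matrix convexity eliminates the quantifier over $Y$, at a cost which does not depend on $T$.

In Corollary \ref{cor:stable} it was enough that the levels be convex. With parameters this fails. Requiring $I-X_1-Y^TX_2Y\succ0$ for all orthogonal $Y$ gives the set $\lambda_{\max}(X_1)+\lambda_{\max}(X_2)<1$, which has convex levels but is not closed under direct sums. This set is still described by the LMI $X_1\prec tI$, $X_2\prec(1-t)I$, with a scalar slack variable $t$. The natural full extension of \cite[Theorem 1.2]{HM14} would therefore say that, whenever the levels of $\fR$ are convex, its interior has the form
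\begin{equation}
\label{eq:slack}
 \{X:\ \theta\otimes I-L_{\bA}(X)\succ0\text{ for some }\theta\in\Theta\},
\end{equation}
where $\bA\in\mathbb S_p(\RR^g)$ and $\Theta$ is a convex set of symmetric $p\times p$ matrices. This is false.

\begin{theorem}
\label{thm:counter}
There are a matrix polynomial $r(x,y)$, with $g=3$, and a parameter set $T$ with closed convex semialgebraic levels, such that every level of $\fN_{r,T}$ is convex with nonempty interior, but the interior of $\fN_{r,T}$ is not of the form \eqref{eq:slack} for any $p$, any $\bA$ and any convex $\Theta$.
\end{theorem}

The theorem does not address LMIs with additional matrix unknowns.

\begin{remark}\rm
Closure of $T$ under direct sums is essential in Theorem \ref{thm:robust}. If $1-y_1x_1-y_2x_2\succ0$ is required only for scalars with $|y_1|^{4/3}+|y_2|^{4/3}\le1$, the solution set is open and matrix convex. Its first level is $\{x_1^4+x_2^4<1\}$, which has no LMI representation \cite{HV}.

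That direct sums make a set of Gram matrices convex, and so allow a separation argument, is an idea from robust control. There it underlies the lossless S-procedure and quadratic separation \cite{MT,IH,BGH}.
\end{remark}

\subsection{Hidden singularities}
\label{sec:introhidden}

The passage from (alg) to (lim) rests on the following result.

\begin{theorem}
\label{thm:hidden}
Let $r$ be a minimal realization. If a subset $\cU$ of the limit domain of $r$ is open and closed under direct sums, then $\cU\subset\fI_r$.
\end{theorem}

\begin{remark}\rm
For descriptor realizations and sets $\cU$ containing $0$ at every level, this follows from \cite[Theorem 1.4]{HM14}. Our proof uses the off-diagonal perturbation introduced there. Related results on other notions of domain are in \cite{KVV,Vo17}.

Openness cannot be dropped, here or in item (lim). For $1+x_1^2(x_1^2+x_2^2)^{-1}x_1^2$, the zero tuples form a matrix convex subset of $\fP_r$ consisting of hidden singularities.
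\end{remark}

\subsection{Reader's guide}

Section \ref{sec:pre} collects elementary facts about matrix convex sets and realizations. Section \ref{sec:separate} contains the separation argument which produces the LMI. Theorem \ref{thm:hidden} is proved in Section \ref{sec:hidden}, which is needed only for statements about the limit domain. Theorems \ref{thm:main}, \ref{thm:compress} and \ref{thm:robust} and Corollary \ref{cor:stable} are proved in Section \ref{sec:rep}. Section \ref{sec:counter} proves Theorem \ref{thm:counter} and can be read independently.

\section{Preliminaries: moments and minimal realizations}
\label{sec:pre}

\subsection{Moments}

Identify $\RR^m\otimes\RR^n$ with $M_{m\times n}$, with the trace inner product, so that $(A\otimes H)V=AVH^T$. The \df{moments} of $X\in\smatng$ and $V\in M_{m\times n}$ are
\[
 \mu(X,V)=(\mu_0,\dots,\mu_g)=(VV^T,\,VX_1V^T,\dots,VX_gV^T).
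\]
They add under direct sums,
\begin{equation}
\label{eq:add}
 \mu\big(X\oplus X',\begin{pmatrix}V&V'\end{pmatrix}\big)=\mu(X,V)+\mu(X',V').
\end{equation}
For a pencil $N(x)=N_0+\sum_jN_jx_j$ with $m$ columns,
\begin{equation}
\label{eq:Nmu}
 (N(X)V)V^T=\sum_{j=0}^gN_j\mu_j .
\end{equation}

\begin{lemma}
\label{lem:convex}
Let $K$ be a nonempty matrix convex set.
\begin{enumerate}
\item If $X\in K(n)$ and $0\ne V\in M_{m\times n}$, then $\mu(X,V)=\mu(X',V')$ for some $X'\in K$ of size at most $m$ and some injective $V'$. If $(N(X)V)V^T=0$, then $N(X')V'=0$.
\item Suppose $K$ is open and $P$ is a pencil with symmetric coefficients such that $P\succeq0$ on $K$. Let $U$ be the common kernel of the coefficients, so that $P=P'\oplus0$ on $U^\perp\oplus U$. Then $P'\succ0$ on $K$.
\item The interior of $K$ is matrix convex.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Let $W$ be an isometry onto $(\ker V)^\perp$ and put $X'=W^TXW$ and $V'=VW$. The moments agree because $VWW^T=V$. For the last claim, \eqref{eq:Nmu} gives $(N(X')V')V'^T=0$, and $V'^T$ is onto.

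(2) Write $P=P_0+\sum_jP_jx_j$. Suppose $X\in K$ and $P(X)V=0$. For $j\ge1$ and small $|t|$, adding $tI$ to $X_j$ does not leave $K$, so $P(X)+tP_j\otimes I\succeq0$. The quadratic form of this matrix at $V$ is linear in $t$ and nonnegative, hence zero. So $V$ is in its kernel and $P_jV=0$. Then $P_0V=0$ too, and the columns of $V$ lie in $U$.

(3) We may assume the interior is not empty. Compression to one dimension is an open map, so $K(1)$ has an interior point, which we translate to $0$. By diagonalization, $K$ contains every tuple with one entry of small norm and all other entries zero. By convexity, $0$ is interior to every $K(n)$. The interior of $K$ is thus the increasing union of the matrix convex sets $tK$, $0<t<1$.
\end{proof}

\subsection{Minimal realizations}

The next lemma is the standard reduction \cite{CR}. We include the proof because we evaluate only at symmetric matrices.

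\begin{lemma}
\label{lem:minimal}
If $r$ is not minimal, then there is a realization $\tilde r$ of smaller size with $\fI_r\subset\fI_{\tilde r}$ and $\tilde r=r$ on $\fI_r$.
\end{lemma}

\begin{proof}
After transposing the realization if necessary, we may assume that the columns of all the matrices $v=L(X)^{-1}Cu$, with $X\in\fI_r$, span a proper subspace $E$ of $\RR^d$. Let $E'=\ran C+\sum_jA_jE$. Since $Jv=Cu+\sum_jA_jvX_j$, we have $JE\subset E'$. So for $Y\in\fI_r(k)$ the matrix $L(Y)$ maps $E\otimes\RR^k$ injectively into $E'\otimes\RR^k$.

Let $H$ be a tuple of matrices of suitable shape and $Z_t=\left(\begin{smallmatrix}X&tH^T\\ tH&Y\end{smallmatrix}\right)$. For small $t$ the columns of $L(Z_t)^{-1}C\begin{pmatrix}u&0\end{pmatrix}$ lie in $E$. Differentiation at $t=0$ shows that
\[
 L(Y)^{-1}\sum_jA_jvH_j^T\in E\otimes\RR^k .
\]
The matrices $\sum_jA_jvH_j^T$ and $Cu'$ span $E'\otimes\RR^k$. Hence $L(Y)$ maps $E\otimes\RR^k$ onto $E'\otimes\RR^k$, and $\dim E'=\dim E$. Regarding $J$ and the $A_j$ as maps from $E$ to $E'$ gives $\tilde r$.
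\end{proof}

\section{Separation}
\label{sec:separate}

Let $N$ be a pencil with $m$ columns and let $\cG$ be a convex set of symmetric $m\times m$ matrices. Let $\cA(N,\cG)$ denote the set of tuples $X$ for which there is no $V$ with
\[
 N(X)V=0\quad\text{and}\quad VV^T\in\cG .
\]

\begin{proposition}
\label{prop:separate}
If $K\subset\cA(N,\cG)$ is nonempty, open and matrix convex, then $K\subset\cD\subset\cA(N,\cG)$ for some LMI domain $\cD$ of size at most $m$.
\end{proposition}

\begin{proof}
We use induction on $m$. The choice $V=0$ shows that $0\notin\cG$. Consider the convex set
\[
 \cF=\Big\{\mu\in\mathbb S_m(\RR^{g+1}):\ \mu_0\in\cG,\ \ \sum_{j=0}^gN_j\mu_j=0\Big\}.
\]
If $\cF$ is empty, as it is when $m=0$, then by \eqref{eq:Nmu} every tuple lies in $\cA(N,\cG)$ and we are done. Otherwise let
\[
 \cC=\{\mu(X,V):X\in K,\ V\ne0\}.
\]
By \eqref{eq:add} this is a convex cone. By Lemma \ref{lem:convex}(1) and the hypothesis, it does not meet $\cF$. Two disjoint convex sets in a finite-dimensional space are separated by a hyperplane. As $\cC$ is a cone, there is therefore a nonzero linear functional which is nonnegative on $\cC$ and nonpositive on $\cF$.

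Write the functional as $\mu\mapsto\sum_j\tr(P_j\mu_j)$ with $P_j$ symmetric, and let $P=P_0+\sum_jP_jx_j$. Its value at $\mu(X,V)$ is $\langle P(X)V,V\rangle$, so $P\succeq0$ on $K$. Let $U$ and $P'$ be as in Lemma \ref{lem:convex}(2). Since $P\neq0$, the dimension $m'$ of $U$ is less than $m$.

Choose an isometry $W\in M_{m\times m'}$ with range $U$ and put
\[
 N'=NW,\qquad \cG'=\{G: WGW^T\in\cG\}.
\]
Then $K\subset\cA(N',\cG')$. By induction there is a pencil $P''$ of size at most $m'$ whose LMI domain lies between $K$ and $\cA(N',\cG')$. The LMI domain $\cD$ of $P'\oplus P''$ contains $K$ and has size at most $m$.

Suppose $X\in\cD$, $N(X)V=0$ and $VV^T\in\cG$. Then $\mu(X,V)\in\cF$, so $\langle P(X)V,V\rangle\le0$. Because $P'(X)\succ0$, it follows that $V=WV'$ for some $V'$. Now $N'(X)V'=0$ and $V'V'^T\in\cG'$, which contradicts $P''(X)\succ0$. Thus $\cD\subset\cA(N,\cG)$.
\end{proof}

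\section{Proof of Theorem \ref{thm:hidden}}
\label{sec:hidden}

Suppose that $\chi\in\cU(n)$ and $L(\chi)$ is singular. Minimality enters through the following lemma.

\begin{lemma}
\label{lem:rank}
There are $k$, a tuple $Y\in\cU(k)\cap\fI_r$ and $u,u'\in M_{\ell\times k}$ such that the $2d$ rows of
\[
 v=L(Y)^{-1}Cu\quad\text{and}\quad v'=(L(Y)^T)^{-1}Bu'
\]
are linearly independent.
\end{lemma}

\begin{proof}
Let $(e,e')\in\RR^{2d}$ be nonzero, say $e\ne0$; the case $e'\neq0$ is similar. By minimality, $e^TL^{-1}C$ is nonzero at some point of $\fI_r$, of size $n_1$ say. It is then defined and nonzero on a dense subset of level $nn_1$, and hence at a point $Y$ of the nonempty open set $\cU(nn_1)$. With $u'=0$ and a suitable $u$ we get $e^Tv+e'^Tv'\ne0$.

Under direct sums of triples $(Y,u,u')$, the spaces of linear relations among the $2d$ rows intersect. So a triple for which this space has the least dimension has no nonzero relation.
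\end{proof}

Since $\chi$ is in the limit domain, there is an $X_0\in\fI_r(n)$. Let $X(t)=\chi+t(X_0-\chi)$. The rational matrix function $L(X(t))^{-1}$ has a pole at $t=0$, of order $q\ge1$ say. Thus
\begin{equation}
\label{eq:M}
 \bM=\lim_{t\to0}t^qL(X(t))^{-1}\ne0,\qquad L(\chi)\bM=\bM L(\chi)=0 .
\end{equation}

Take $Y,u,u'$ from Lemma \ref{lem:rank} and let $H$ be a $g$-tuple in $M_{k\times n}$. For $s,t>0$ put
\[
 Z=\begin{pmatrix}X(t)&\sqrt{st^q}\,H^T\\ \sqrt{st^q}\,H&Y\end{pmatrix}.
\]
The Schur complement of the block $L(X(t))$ in $L(Z)$ is
\[
 L(Y)-st^qL_A(H)L(X(t))^{-1}L_A(H^T).
\]
As $t\to0$ it tends to $L(Y)-sG$, where $G=L_A(H)\bM L_A(H^T)$. For each small $s$ this limit is invertible. So $Z\in\fI_r$ for small $t$, and the lower right block of $r(Z)$ tends to
\[
 D+B^T(L(Y)-sG)^{-1}C .
\]
But $Z$ tends to $\chi\oplus Y$, which is in $\cU$ and hence in the limit domain. The last display is therefore independent of $s$. Differentiating at $s=0$ gives $B^TL(Y)^{-1}GL(Y)^{-1}C=0$, and hence
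\[
 \Big\langle\bM\sum_jA_jvH_j,\ \sum_iA_i^Tv'H_i\Big\rangle=0 .
\]

By Lemma \ref{lem:rank}, the $2g$ matrices $vH_j$ and $v'H_j$ can be prescribed arbitrarily by the choice of $H$. It follows that $(A_i\otimes I)\bM(A_j\otimes I)=0$ for all $i,j$. Since $L(X_0)=L(\chi)-L_A(X_0-\chi)$, equation \eqref{eq:M} now gives
\[
 L(X_0)\bM L(X_0)=L_A(X_0-\chi)\,\bM\,L_A(X_0-\chi)=0 .
\]
As $L(X_0)$ is invertible, $\bM=0$. This contradiction proves the theorem. \qed

\section{LMI representations}
\label{sec:rep}

\subsection{Witnesses}

We treat Theorems \ref{thm:main} and \ref{thm:robust} together. When there are no parameters, each $T(n)$ is a single point and the two choices of $\fR$ are $\fP_r^\circ$ and $\fN_r$.

Consider quadruples $(X,Y,u,v)$ with $X\in\smatng$, $Y\in T(n)$, $u\in M_{\ell\times n}$ and $v\in M_{d\times n}$, such that
\begin{equation}
\label{eq:state}
 L(X,Y)v=Cu .
\end{equation}
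Call such a quadruple a \df{witness}
\begin{itemize}
\item for $\fR=\fP^\circ_{r,T}$, if $(u,v)\ne0$ and $\langle Du+B^Tv,u\rangle\le0$;
\item for $\fR=\fN_{r,T}$, if $L(X,Y)$ is invertible and $\langle Du+B^Tv,u\rangle<0$.
\end{itemize}
If $L(X,Y)$ is invertible, then $Du+B^Tv=r(X,Y)u$. If it is singular, then $u=0$ and a nonzero $v$ in its kernel give a witness of the first kind. So in both cases $X\notin\fR$ if and only if $X$ is the first entry of a witness.

The following operations produce witnesses from witnesses:
\begin{enumerate}
\item[(i)] direct sums, and multiplication of $(u,v)$ by a nonzero scalar;
\item[(ii)] replacing $X$ and $Y$ by direct sums of $k$ copies, and appending zero columns to $u$ and $v$;
\item[(iii)] passing to $(O^TXO,O^TYO,uO,vO)$ with $O$ orthogonal.
\end{enumerate}

We use one of two pencils $N$, and attach to each witness a matrix $V$ with $N(X)V=0$. The first choice is
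\begin{equation}
\label{eq:choice1}
 N(x)=\begin{pmatrix}L_A(x)&-I_d\end{pmatrix},\qquad
 V=\begin{pmatrix}v\\ L_A(X)v\end{pmatrix}.
\end{equation}
The second, available when there are no parameters, is
\begin{equation}
\label{eq:choice2}
 N(x)=\begin{pmatrix}-C&L(x)\end{pmatrix},\qquad
 V=\begin{pmatrix}u\\ v\end{pmatrix}.
\end{equation}
For either choice and any tuple $X'$ of the same size as the witness,
\begin{equation}
\label{eq:transfer}
 N(X')V=0\quad\Longrightarrow\quad L(X',Y)v=Cu .
\end{equation}
Let $\cG$ be the set of the matrices $VV^T$ arising from all witnesses of all sizes. By (i), $\cG$ is convex.

\begin{lemma}
\label{lem:witness}
We have $\cA(N,\cG)\subset\fR$. Every open subset $K$ of $\fR$ which is closed under direct sums lies in $\cA(N,\cG)$.
\end{lemma}

\begin{proof}
The first claim holds because each $X\notin\fR$ has a witness.

For the second, suppose $X'\in K$, $N(X')V'=0$ and $V'V'^T=VV^T$, where $V$ is attached to a witness $(X,Y,u,v)$. By (ii), and the same operation on $(X',V')$, we may assume that $X$ and $X'$ have equal size. Then $V'=VO$ for an orthogonal $O$, so by (iii) we may assume $V'=V$.

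Let $X_t=X'+t(X-X')$. Then $N(X_t)V=0$, and \eqref{eq:transfer} shows that $(X_t,Y,u,v)$ satisfies \eqref{eq:state} for every $t$. If $\fR=\fP^\circ_{r,T}$, this quadruple is a witness for every $t$. If $\fR=\fN_{r,T}$, the polynomial $\det L(X_t,Y)$ is nonzero at $t=1$, so the quadruple is a witness for all but finitely many $t$. In both cases this contradicts the fact that $X_t\in K\subset\fR$ for small $t$.
\end{proof}

\subsection{Proofs of the main results}

\begin{proof}[Proof of Theorem \ref{thm:robust}]
The pencil \eqref{eq:choice1} has $2d$ columns, so the first statement follows from Lemma \ref{lem:witness} and Proposition \ref{prop:separate}. If $\fR$ is matrix convex, then so is its interior $K$, by Lemma \ref{lem:convex}(3). An LMI domain between $K$ and $\fR$ is open and therefore equals $K$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
The pencils \eqref{eq:choice1} and \eqref{eq:choice2} have $2d$ and $d+\ell$ columns. Applying Lemma \ref{lem:witness} and Proposition \ref{prop:separate} to the narrower one proves (alg) and (psd). Under the hypotheses of (lim), Theorem \ref{thm:hidden} gives $K\subset\fP_r^\circ$, and (alg) applies.

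It remains to prove that the bound is sharp. Suppose first that $\ell\le d$. Take $g=d$ and $r=\diag(r_1,\dots,r_\ell)$, where
\[
 r_j=(1-x_j)^{-1}-\tfrac12\quad(j<\ell),\qquad
 r_\ell=\sum_{j=\ell}^d(1-x_j)^{-1}-\tfrac12 .
\]
This function has a minimal realization with $L=\diag(1-x_1,\dots,1-x_d)$. The open matrix convex set
\[
 K=\{X:\ X_j\prec I\text{ for all }j,\ \ X_j\succ-I\text{ for }j\le\ell\}
\]
lies in $\fP_r^\circ$. Let $\cD$ be an LMI domain between the two, and let $\xi\in\cD(1)$.

The convex set $\cD(1)$ contains $0$ and misses the hyperplanes $x_j=1$, so $\xi_j<1$ for all $j$. For $j<\ell$, the inequality $r_j(\xi)>0$ gives $\xi_j>-1$. Let $\eta=\sum_{j>\ell}e_j$. The open convex set $\cD(1)$ contains $-t\eta$ for all $t\ge0$, so it contains $\xi-t\eta$. Letting $t\to\infty$ in $r_\ell(\xi-t\eta)>0$ gives $\xi_\ell\ge-1$. As $\cD(1)$ is open, $\cD(1)=K(1)$.

This polyhedron has $d+\ell$ facets. The determinant of a pencil defining it is a nonzero polynomial which vanishes on each facet, so the pencil has size at least $d+\ell$. For $\ell>d$, take the direct sum of the example for $\ell=d$ with $I_{\ell-d}$.
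\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:stable}]
Item (2) implies item (1) because the levels of $\cD$ are convex.

Assume (1). The set $\fS^\circ=\fS\cap\fI_r$ is $\fP_r^\circ$ or $\cD_r$, and it is open and free. Every $\chi\in\fS$ is the midpoint of two points of $\fS^\circ$. Indeed, a line through $\chi$ and a point of $\fI_r$ has only finitely many points outside $\fI_r$, and the points of $\fI_r$ near $\chi$ are in $\fS^\circ$.

Let $\cU$ be the set of midpoints of pairs in $\lambda^{-1}\fS^\circ$. It is open and closed under direct sums, and $\cU\subset\fP_r$ by (1). By Theorem \ref{thm:hidden}, $\cU\subset\fP_r^\circ$.

Let $K$ be the set of all compressions $W^TXW$ with $X\in\lambda^{-1}\fS^\circ$. It is matrix convex, and it is open because compression is an open map. With the orthogonal matrix $O=2WW^T-I$, the tuple $W^TXW$ is a direct summand of $\frac12(X+O^TXO)\in\cU$. Since $\fP_r^\circ$ is closed under passing to direct summands, $K\subset\fP_r^\circ$.

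Theorem \ref{thm:main} gives an LMI domain $\cD$ of the required size with $K\subset\cD\subset\fP_r^\circ$. It contains $\lambda^{-1}\fS^\circ$, hence by convexity $\lambda^{-1}\fS$. If $\fS=\fP_r$ we are done. If $\fS=\cD_r$, then each $\cD(n)$ is connected and contains $0$, so $\cD\subset\cD_r$.
\end{proof}

\subsection{Compressions of the realization}

The last step in the proof of the next lemma is the argument behind the inertia theorem of Ostrowski and Schneider \cite{OS}.

\begin{lemma}
\label{lem:split}
Let $P$ be a pencil with symmetric $m\times m$ coefficients which is invertible on a nonempty compact matrix convex set $K$. There is a decomposition $\RR^m=E_+\oplus E_-$, not necessarily orthogonal, such that $\pm P(X)$ is positive definite on $E_\pm\otimes\RR^n$ for every $n$ and $X\in K(n)$.
\end{lemma}

\begin{proof}
The set $\{(P(X)V)V^T: X\in K,\ \|V\|=1\}$ is convex by \eqref{eq:add} and \eqref{eq:Nmu}. By Lemma \ref{lem:convex}(1) it does not contain $0$, and it is compact because only sizes up to $m$ are needed. Strict separation from $0$ yields $G\in M_{m\times m}$ with
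\[
 \langle P(X)V,GV\rangle>0\qquad(X\in K,\ V\ne0).
\]
By compactness this is an open condition on $G$. So we may assume that $G$ has no eigenvalue on the imaginary axis. Let $E_+$ and $E_-$ be its spectral subspaces for the right and left half planes.

For $V\ne0$, the function $t\mapsto\langle P(X)e^{tG}V,e^{tG}V\rangle$ is strictly increasing. If $V\in E_+\otimes\RR^n$, it tends to $0$ as $t\to-\infty$, so it is positive at $t=0$. If $V\in E_-\otimes\RR^n$, it tends to $0$ as $t\to+\infty$, so it is negative at $t=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:compress}]
For $X\in\fI_r$, the matrix $\Sigma(X)$ is congruent to $r(X)\oplus(-L(X))$.

Suppose $X\in\smatng$ satisfies the LMI. Then $L(X)$ has at least $m_1n$ positive eigenvalues and $\Sigma(X)$ has at least $m_2n$. The corner $-L(X)$ of $\Sigma(X)$ thus has at least $(m_2-\ell)n=(d-m_1)n$ positive eigenvalues. Hence $L(X)$ is invertible, with exactly $(d-m_1)n$ negative eigenvalues. By the congruence, $r(X)$ has at least $m_2n-(d-m_1)n=\ell n$ positive eigenvalues. So $X\in\fP_r^\circ$.

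Conversely, let $K\subset\fP_r^\circ$ be nonempty, compact and matrix convex. Both $L$ and $\Sigma$ are invertible on $K$. Let the columns of $W_1$ and $W_2$ be bases of the spaces $E_+$ which Lemma \ref{lem:split} provides for $L$ and $\Sigma$. For $a\in K(1)$, the numbers $m_1$ and $m_2$ count the positive eigenvalues of $L(a)$ and $\Sigma(a)$. The congruence gives $m_2=\ell+d-m_1$.
\end{proof}

\section{Proof of Theorem \ref{thm:counter}}
\label{sec:counter}

\subsection{The set}

For $s>0$ let $f_1(s)=s^{8/5}$ and $f_2(s)=s^{1/5}$, and for nonzero $u\in\RR^2$ put
\[
 |u|_s=\big(u_1^2f_1(s)+u_2^2f_2(s)\big)^{1/2}.
\]
The exponents are chosen so that
\begin{equation}
\label{eq:concave}
 \frac{d^2}{ds^2}|u|_s=-\frac{\big(4u_1^2f_1(s)-3u_2^2f_2(s)\big)^2}{100\,s^2\,|u|_s^3},
\end{equation}
as a direct computation confirms. Thus $|u|_s$ is increasing and concave in $s$. Define
\[
 K_s=\Big\{X:\ \frac{X_1^2}{f_1(s)}+\frac{X_2^2}{f_2(s)}\prec I,\ \ X_3\succ sI\Big\},
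 \qquad \cS=\bigcup_{1\le s\le2}K_s .
\]
By the Cauchy--Schwarz inequality, the first condition in $K_s$ says that
\begin{equation}
\label{eq:support}
 u_1\|X_1v\|+u_2\|X_2v\|<|u|_s
\end{equation}
for all unit vectors $v$ and all nonzero $u$ with nonnegative entries. The left side is convex in $X$ and the right side is concave in $s$. So each $\cS(n)$ is a nonempty open convex set, and it is the interior of its closure $\bigcup_{1\le s\le2}\overline{K_s(n)}$.

Let $y=(y_{ab})$ be a $3\times3$ matrix of variables and
\[
 r(x,y)=\begin{pmatrix}1&0\\0&x_3\end{pmatrix}
 -\begin{pmatrix}x_1&x_2&0\\0&0&1\end{pmatrix}y
 \begin{pmatrix}x_1&0\\x_2&0\\0&1\end{pmatrix}.
\]
Like every polynomial, $r$ has a realization whose pencil is invertible everywhere, and we use such a realization. Put $\Pi(s)=\diag(1/f_1(s),1/f_2(s),s)$. Let $T(n)$ consist of the symmetric block matrices $Y=(Y_{ab})$ with $Y\preceq\Pi(s)\otimes I_n$ for $1\le s\le2$. This is a parameter set with closed convex semialgebraic levels.

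\begin{lemma}
\label{lem:closure}
The set $\fN_{r,T}$ is the closure of $\cS$.
\end{lemma}

\begin{proof}
If $X\in\overline{K_s}$ with $1\le s\le 2$ and $Y\in T$, then $r(X,Y)\succeq r(X,\Pi(s)\otimes I)\succeq0$.

For the converse, let $\xi\in\RR^{3n}$ be a unit vector and $\lambda<\min_{1\le s\le2}\langle\Pi(s)\xi,\xi\rangle$. By compactness, $Y=\lambda\xi\xi^T-R(I-\xi\xi^T)$ is in $T(n)$ for large $R$. So if $X\in\fN_{r,T}(n)$, then for all $v,w\in\RR^n$,
\[
 \|v\|^2+\langle X_3w,w\rangle\ \ge\ \min_{1\le s\le2}
 \Big(\frac{\|X_1v\|^2}{f_1(s)}+\frac{\|X_2v\|^2}{f_2(s)}+s\|w\|^2\Big).
\]
The choice $v=0$ shows that the least eigenvalue $s_0$ of $X_3$ is at least $1$. If $s_0\ge2$, the choice $w=0$ shows that $X\in\overline{K_2}$.

Suppose $s_0<2$ and fix $v$. The functions $1/f_j$ are convex and decreasing. Choose $w\in\ker(X_3-s_0I)$ of such a length that the derivative of the expression in parentheses vanishes at $s_0$. The minimum is then attained at $s_0$, and the terms in $w$ cancel. Since $v$ was arbitrary, $X\in\overline{K_{s_0}}$.
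\end{proof}

So $\fN_{r,T}$ has convex levels and interior $\cS$. Assume from now on, for a contradiction, that $\cS$ has the form \eqref{eq:slack}. We attach a Lagrange multiplier to each member of a one-parameter family of supporting hyperplanes. We then show that multipliers of distinct nearby hyperplanes cannot be close to each other.

\subsection{Multipliers}

For $1<\sigma<2$ define the row vector $u=u(\sigma)$ with positive entries by $u_1^2f_1(\sigma)=\frac37$ and $u_2^2f_2(\sigma)=\frac47$. Then $|u|_s=h(s/\sigma)$, where
\[
 h(t)=\big(\tfrac37t^{8/5}+\tfrac47t^{1/5}\big)^{1/2}.
\]
The tangent line to $h$ at $1$ is $\tau(t)=(3+2t)/5$. Let $\delta=\tau-h\ge0$ and $c=\frac6{25}$. By \eqref{eq:concave}, $h''(t)=-c^2(t-1)^2+O(|t-1|^3)$. Also $\tau(t)\tau(1/t)=1+c(t-1)^2/t$. Hence, as $t\to1$,
\begin{equation}
\label{eq:asym}
 \delta(t)\sim\delta(1/t)\sim\frac{c^2}{12}(t-1)^4,\qquad
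 h(t)h(1/t)-1\sim c\,(t-1)^2 .
\end{equation}

Index the coordinates of $\RR^3$ by $0,1,2$. On the convex set of all $(X_1,X_2,s,\theta)$ with $X_j$ symmetric $3\times3$, $s\in\RR$ and $\theta\in\Theta$, consider the affine maps
\begin{align*}
 \alpha&=\tau(s/\sigma)-u_1(X_1)_{01}-u_2(X_2)_{02},\\
 \Lambda&=(\theta-s\bA_3)\otimes I-\bA_1\otimes X_1-\bA_2\otimes X_2 .
\end{align*}
Where $\Lambda\succ0$ we have $(X_1,X_2,sI)\in\cS$, so $\alpha\ge0$ by \eqref{eq:support} and the monotonicity of $|u|_s$. Moreover $\Lambda\succ0$ somewhere, since $(0,0,2I)\in\cS$. Separating the image of $(\alpha,\Lambda)$ from the open cone $\{\alpha<0,\ \Lambda\succ0\}$ therefore gives $W\succeq0$ with $\alpha\ge\tr(W\Lambda)$ everywhere.

Factor $W=\sum_{a,b}R_aR_b^T\otimes e_ae_b^T$ with $R_0,R_1,R_2\in M_{p\times3p}$. Since $X_1$ and $X_2$ are unconstrained, their coefficients in $\alpha$ and in $\tr(W\Lambda)$ agree. This gives the first of the following relations, and $X_1=X_2=0$ gives the second:
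\begin{gather}
 2\tr(R_0^T\bA_jR_j)=u_j\qquad(j=1,2), \label{eq:R1}\\
 \sum_{a=0}^2\tr\big(R_a^T(\theta-s\bA_3)R_a\big)\le\tau(s/\sigma)
 \qquad(s\in\RR,\ \theta\in\Theta). \label{eq:R2}
\end{gather}
Fix one such triple $R=R(\sigma)$ for each $\sigma$.

\subsection{Comparing two multipliers}

Let $\sigma\ne\sigma'$ be in $(1,2)$, with data $u,R$ and $u',R'$. Define row vectors $w,w'\in\RR^2$ by
\[
 w_j=2\tr(R_0^T\bA_jR_j'),\qquad w_j'=2\tr(R_0'^T\bA_jR_j).
\]

\begin{lemma}
\label{lem:compare}
We have $w=\beta u'$ for a real number $\beta$. With $t=\sigma'/\sigma$,
\[
 |\beta|\,\big|h(t)h(1/t)-1\big|\le h(t)\sqrt{2\delta(1/t)}+\sqrt{2\delta(t)} .
\]
\end{lemma}

\begin{proof}
Fix $1<s<2$ and $\kappa>0$. Index the coordinates of $\RR^2\oplus\RR^4$ by $0,0'$ and $1,2,1',2'$. Let $E_j$ be the projection of $\RR^4$ onto the coordinates $j,j'$. For $Q\in M_{2\times4}$ of operator norm less than $1$, put
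\[
 X_j=\sqrt{f_j(s)}\begin{pmatrix}0&QE_j\\ E_jQ^T&0\end{pmatrix}\qquad(j=1,2).
\]
Then $\sum_jX_j^2/f_j(s)=QQ^T\oplus\sum_jE_jQ^TQE_j\prec I$. So $(X_1,X_2,sI)$ lies in $K_{s'}$ for $s'$ slightly below $s$, and for some $\theta\in\Theta$,
\[
 \bA_1\otimes X_1+\bA_2\otimes X_2\prec(\theta-s\bA_3)\otimes I .
\]
Take the trace against the positive semidefinite matrix built, as $W$ was, from the six matrices $R_0,\kappa R_0',R_1,R_2,\kappa R_1',\kappa R_2'$. The left side becomes $\tr(Q^T\Gamma)$, where
\[
 \Gamma=\begin{pmatrix}uF&\kappa wF\\ \kappa w'F&\kappa^2u'F\end{pmatrix},
 \qquad F=\diag\big(\sqrt{f_1(s)},\sqrt{f_2(s)}\big).
\]
The right side is bounded by \eqref{eq:R2}. Taking the supremum over $Q$ bounds the trace norm of $\Gamma$:
\begin{equation}
\label{eq:trace}
 \|\Gamma\|_1\le\tau(s/\sigma)+\kappa^2\tau(s/\sigma').
\end{equation}

Take $s=\sigma$. Then $uF$ is a unit vector, and the first two columns of $\Gamma$ show that
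\[
 \|\Gamma\|_1\ge1+\kappa\dist(w'F,\RR\,uF).
\]
The right side of \eqref{eq:trace} is $1+O(\kappa^2)$. Hence $w'=\beta'u$ for some real $\beta'$. Interchanging $\sigma$ and $\sigma'$ gives $w=\beta u'$.

For general $s$, put $a=h(s/\sigma)$ and $a'=h(s/\sigma')$, the lengths of $uF$ and $u'F$. Then $\Gamma$ has the same singular values as
\[
 \begin{pmatrix}a&\kappa\beta a'\\ \kappa\beta'a&\kappa^2a'\end{pmatrix}.
\]
Pairing this matrix with rotations of the plane and using \eqref{eq:trace}, we get
\[
 (a+\kappa^2a')^2+\kappa^2(\beta a'-\beta'a)^2
 \le\big(\tau(s/\sigma)+\kappa^2\tau(s/\sigma')\big)^2 .
\]
For $s=\sigma$ the constant terms cancel; divide by $\kappa^2$ and let $\kappa\to0$. For $s=\sigma'$ the terms in $\kappa^4$ cancel; divide by $\kappa^2$ and let $\kappa\to\infty$. The results are
\[
 \big(\beta h(1/t)-\beta'\big)^2\le2\delta(1/t),\qquad
 \big(\beta-\beta'h(t)\big)^2\le2\delta(t).
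\]
The lemma now follows from the identity
\[
 \beta\big(h(t)h(1/t)-1\big)=h(t)\big(\beta h(1/t)-\beta'\big)-\big(\beta-\beta'h(t)\big).\qedhere
\]
\end{proof}

\begin{proof}[End of the proof of Theorem \ref{thm:counter}]
The points $(\sigma,R(\sigma))$ form an uncountable subset of a Euclidean space, so one of them is not isolated. Thus there are $\sigma$ and a sequence $\sigma'\to\sigma$, with $\sigma'\neq\sigma$, along which $R'\to R$. Then $u'\to u$, and $w\to u$ by \eqref{eq:R1}. Since $w=\beta u'$, it follows that $\beta\to1$. On the other hand, Lemma \ref{lem:compare} and \eqref{eq:asym} give
\[
 \limsup|\beta|\le\frac{2\sqrt{c^2/6}}{c}=\sqrt{\frac23}<1 .
\]
This contradiction shows that $\cS$ is not of the form \eqref{eq:slack}.
\end{proof}

\begin{thebibliography}{HKMV}

\bibitem[BGH]{BGH} J. A. Ball, G. J. Groenewald and S. ter Horst, Bounded real lemma and structured singular value versus diagonal scaling: the free noncommutative setting, \emph{Multidimens. Syst. Signal Process.} 27 (2016), 217--254.

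\bibitem[CR]{CR} P. M. Cohn and C. Reutenauer, On the construction of the free field, \emph{Internat. J. Algebra Comput.} 9 (1999), 307--323.

\bibitem[HKMV]{HKMV} J. W. Helton, I. Klep, S. McCullough and J. Vol\v ci\v c, Noncommutative polynomials describing convex sets, \emph{Found. Comput. Math.} 21 (2021), 575--611.

\bibitem[HMS]{HMS} J. W. Helton, T. Mai and R. Speicher, Applications of realizations (aka linearizations) to free probability, \emph{J. Funct. Anal.} 274 (2018), 1--79.

\bibitem[HM12]{HM12} J. W. Helton and S. McCullough, Every convex free basic semi-algebraic set has an LMI representation, \emph{Ann. of Math.} 176 (2012), 979--1013.

\bibitem[HM14]{HM14} J. W. Helton and S. McCullough, Free convex sets defined by rational expressions have LMI representations, \emph{J. Convex Anal.} 21 (2014), 425--448; arXiv:1209.3412.

\bibitem[HV]{HV} J. W. Helton and V. Vinnikov, Linear matrix inequality representation of sets, \emph{Comm. Pure Appl. Math.} 60 (2007), 654--674.

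\bibitem[IH]{IH} T. Iwasaki and S. Hara, Well-posedness of feedback systems: insights into exact robustness analysis and approximate computations, \emph{IEEE Trans. Automat. Control} 43 (1998), 619--630.

\bibitem[JKV]{JKV} A. Jindal, I. Klep and J. Vol\v ci\v c, Noncommutative rational Positivstellens\"atze with operator coefficients, arXiv:2611.17493.

\bibitem[KVV]{KVV} D. S. Kaliuzhnyi-Verbovetskyi and V. Vinnikov, Singularities of rational functions and minimal factorizations: the noncommutative and the commutative setting, \emph{Linear Algebra Appl.} 430 (2009), 869--889.

\bibitem[KPV]{KPV} I. Klep, J. E. Pascoe and J. Vol\v ci\v c, Regular and positive noncommutative rational functions, \emph{J. Lond. Math. Soc.} 95 (2017), 613--632.

\bibitem[Kr]{Kr} T.-L. Kriel, An introduction to matrix convex sets and free spectrahedra, \emph{Complex Anal. Oper. Theory} 13 (2019), 3251--3335.

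\bibitem[MT]{MT} A. Megretski and S. Treil, Power distribution inequalities in optimization and robustness of uncertain systems, \emph{J. Math. Systems Estim. Control} 3 (1993), 301--319.

\bibitem[OS]{OS} A. Ostrowski and H. Schneider, Some theorems on the inertia of general matrices, \emph{J. Math. Anal. Appl.} 4 (1962), 72--84.

\bibitem[Vo17]{Vo17} J. Vol\v ci\v c, On domains of noncommutative rational functions, \emph{Linear Algebra Appl.} 516 (2017), 69--81.

\bibitem[Vo21]{Vo21} J. Vol\v ci\v c, Hilbert's 17th problem in free skew fields, \emph{Forum Math. Sigma} 9 (2021); arXiv:2101.02314.

\bibitem[Vo24]{Vo24} J. Vol\v ci\v c, Linear matrix pencils and noncommutative convexity, arXiv:2407.08450.

\bibitem[Za]{Za} A. Zalar, Operator Positivstellens\"atze for noncommutative polynomials positive on matrix convex sets, \emph{J. Math. Anal. Appl.} 445 (2017), 32--80.

\end{thebibliography}

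\end{document}
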